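\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Packing Jordan curves and planar cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ smooth Jordan curves, no two of which cross, with at most $k$ of them through any point. We show that at least $n/2k$ of the curves are pairwise disjoint, and that the constant $2$ is best possible. The theorem behind this bounds by $2$ the integrality gap of edge-disjoint cycle packing, for every uncrossable family of cycles in a planar graph. In particular, the integrality gap of the maximum multiflow problem is exactly $2$ when the union of the supply and demand graphs is planar.

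For arbitrary non-crossing curves, and hence for vertex-disjoint cycles in planar graphs and digraphs, we obtain the constant $2.94$. In both settings the best previous bound was about $3.49$. We also disprove a conjecture of Cames van Batenburg, Esperet and M\"uller on the average distance between touching curves.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve splits the plane into two open regions, called its \emph{sides}. A family $\cF$ of Jordan curves is \emph{touching} if no two of its curves cross, that is, if their bounded sides are pairwise disjoint or nested. It is \emph{$k$-touching} if in addition no point lies on more than $k$ curves. Our families consist of finitely many distinct curves whose union is a finite plane graph. Two curves may share whole arcs.

Let $X$ be a set of points. A \emph{packing} is a subfamily of $\cF$ with at most one curve through each point of $X$. A \emph{fractional packing} gives each curve a weight in $[0,1]$, so that the curves through each point of $X$ have total weight at most $1$. We write $\nu_X(\cF)$ for the largest size of a packing and $\nu^*_X(\cF)$ for the largest total weight of a fractional packing. We omit $X$ when it is the whole plane.

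The following question goes back to the work of Reed and Shepherd~\cite{RS96} on disjoint cycles in planar digraphs.

\begin{prob}\label{prob:1}
What is the least $\beta$ such that $\nu^*(\cF)\le\beta\,\nu(\cF)$ for every touching family $\cF$ of Jordan curves?
\end{prob}

For cycles in planar digraphs, Reed and Shepherd obtained the constant $28$. Cames van Batenburg, Esperet and M\"uller~\cite{CEM17}, refining an argument of Fox and Pach, colored $k$-touching families with $15.95k$ colors, which gives $\beta\le 15.95$. Schlomberg, Thiele and Vygen~\cite{STV23} proved $\beta\le 5$, and Schlomberg~\cite{Sch24} proved $\beta\le(20+\sqrt{130})/9\approx 3.49$. The best known lower bound is $2$.

The \emph{order} of a point $p$ is the largest $d$ for which one can choose $d$ curves through $p$, and a side of each, so that these $d$ sides are pairwise disjoint. Arbitrarily many curves can pass through a point of order $2$. Our main result is that the lower bound is the truth when no point has order $4$ or more.

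\begin{theorem}\label{th:two}
Let $\cF$ be a touching family of Jordan curves, and let $X$ be a set of points of order at most $3$. Then $\nu^*_X(\cF)\le 2\,\nu_X(\cF)$.
\end{theorem}

This solves Problem~\ref{prob:1} for \emph{smooth} (regular $C^1$) curves. Indeed, each side of a smooth curve through $p$ fills asymptotically half of a small disk centered at $p$, so $p$ has order at most $2$. Giving weight $1/k$ to every curve, we obtain the following.

\begin{corollary}\label{cor:smooth}
Every $k$-touching family of $n$ smooth Jordan curves contains at least $\tfrac{n}{2k}$ pairwise disjoint curves.
\end{corollary}

This is best possible for every even $k$. Take four pairwise tangent circles with disjoint interiors, and replace each one by $k/2$ nested smooth curves through its three points of tangency. The resulting $2k$ curves pairwise intersect. Note also that, by the circle packing theorem, the case $k=2$ implies that every planar graph on $n$ vertices has an independent set of size at least $n/4$. We use this consequence of the Four Color Theorem~\cite{RSST97} in the proof.

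\smallskip

The main application is to cycle packing. Following Goemans and Williamson~\cite{GW98}, a family $\cC$ of cycles in a graph is \emph{uncrossable} if the following holds. Whenever $C_1,C_2\in\cC$ and $P_2$ is a subpath of $C_2$ meeting $C_1$ exactly in its endpoints, there is a subpath $P_1$ of $C_1$ with the same endpoints such that $P_1+P_2\in\cC$ and $(C_1-P_1)+(C_2-P_2)$ contains a cycle of $\cC$. Examples are all cycles, odd cycles, shortest cycles, cycles meeting a given vertex set, cycles with exactly one edge in a given set, and the directed cycles of a digraph (see~\cite{STV23}).

A \emph{fractional edge packing} of $\cC$ gives nonnegative weights to the cycles of $\cC$, with total weight at most $1$ through each edge. \emph{Fractional vertex packings} are defined in the same way. We need the following result.

\begin{lemma}[\cite{STV23}]\label{lem:uncross}
An uncrossable family of cycles in a plane graph has a maximum fractional edge packing whose support is a touching family. The same holds for fractional vertex packings.
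\end{lemma}

\begin{corollary}\label{cor:edge}
Let $\cC$ be an uncrossable family of cycles in a planar graph. If $\cC$ has a fractional edge packing of weight $w$, then it contains at least $w/2$ edge-disjoint cycles.
\end{corollary}

\begin{proof}
Let $\cF$ be the support given by Lemma~\ref{lem:uncross}, and let $X$ contain one interior point of each edge. The edge cuts a small disk around such a point into two parts, and each side of a cycle through the point contains one of them. So the points of $X$ have order at most $2$, and Theorem~\ref{th:two} applies.
\end{proof}

The four triangles of $K_4$, each with weight $\tfrac12$, show that the factor $2$ is optimal. For odd cycles, Corollary~\ref{cor:edge} follows from a theorem of Kr\'al' and Voss~\cite{KV04}. For general uncrossable families the best previous factor was again $3.49$~\cite{Sch24}.

A much studied special case concerns multiflows. We are given a supply graph $G$ with edge capacities, and a set $D$ of demand edges on the same vertex set. A \emph{multiflow} gives nonnegative weights to paths of $G$ that join the ends of a demand edge, without exceeding the capacities. Its \emph{value} is the total weight. When $G+D$ is planar, Huang, Mari, Mathieu, Schewior and Vygen~\cite{HMMSV21} and Garg, Kumar and Seb\H{o}~\cite{GKS22} proved that requiring integer weights loses only a constant factor. The latter authors showed that this factor lies between $2$ and $4$, and the upper bound was lowered to $3.49$ in~\cite{Sch24}. We determine its exact value.

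\begin{corollary}\label{cor:flow}
If $G+D$ is planar and the capacities are integers, then the maximum value of an integer multiflow is at least half the maximum value of a multiflow.
\end{corollary}

\begin{proof}
Replace each supply edge by as many parallel edges as its capacity, and each demand edge by as many parallel edges as the sum of all capacities. Apply Corollary~\ref{cor:edge} to the cycles with exactly one demand edge.
\end{proof}

Vertex-disjoint packing leads to points of arbitrarily large order. Here we do not reach the constant $2$, but Theorem~\ref{th:two} allows us to go below $3$.

\begin{theorem}\label{th:gen}
For every touching family $\cF$ of Jordan curves and every set $X$ of points, $\nu_X^*(\cF)\le 2.94\,\nu_X(\cF)$.
\end{theorem}

Together with Lemma~\ref{lem:uncross}, this gives the following.

\begin{corollary}\label{cor:vertex}
Let $\cC$ be an uncrossable family of cycles in a planar graph, for instance the directed cycles of a planar digraph. If $\cC$ has a fractional vertex packing of weight $w$, then it contains at least $w/2.94$ vertex-disjoint cycles.
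\end{corollary}

As far as we know, this is new even for the family of all cycles of an undirected planar graph, where the factor $3$ follows from~\cite{CFS12,MYZ13}.

\smallskip

The Four Color Theorem was used in~\cite{FHRV07,GKS22} to round \emph{half-integral} packings at the cost of a factor $2$. In~\cite{GKS22}, a second factor $2$ is spent on making the packing half-integral. We avoid that step. An exchange argument shows that in a minimal counterexample, every constraint involves at least two curves that have an empty side. By complementary slackness, the fractional optimum is then at most half the number of such curves. The exchange is in the spirit of the classical fact that a connected $\alpha$-critical graph has no clique cutset. For Theorem~\ref{th:gen} we also sharpen an averaging inequality of Schlomberg~\cite{Sch24}.

\medskip

\noindent{\bf Organization of the paper.} Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{th:gen} in Section~\ref{sec:gen}. Section~\ref{sec:ccl} contains an extension to nonplanar graphs, an algorithm, a counterexample to the average distance conjecture of~\cite{CEM17}, and an open question.

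\section{Proof of Theorem~\ref{th:two}}\label{sec:two}

The main step does not use planarity, so we state it for trees. We identify trees with their edge sets. An \emph{end} of a tree is an edge incident with a vertex of degree one.

A \emph{system} $\cS$ consists of a tree $T$ and a finite family of subtrees of $T$, called \emph{contacts} (empty and repeated contacts are allowed). The \emph{order} $d(P)$ of a contact $P$ is its number of ends. The ends of $T$ itself are called \emph{leaves}. For an edge $c$, let $N[c]$ consist of $c$ and all the edges that share a contact with $c$.

A \emph{packing} of $\cS$ is a set of edges with at most one edge in each contact. A \emph{fractional packing} is a function $x\colon T\to[0,1]$ with $x(P)\le 1$ for every contact $P$, where $x(A)=\sum_{c\in A}x(c)$. The corresponding maxima are denoted by $\nu(\cS)$ and $\nu^*(\cS)$.

A \emph{minor} of $\cS$ is obtained by a sequence of the following operations:
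\begin{itemize}
\item contract an edge of $T$, removing it from all contacts;
\item remove an end from one contact;
\item delete a contact.
\end{itemize}
None of them increases the order of a contact. For $A\subseteq T$, let $\cS[A]$ be obtained by contracting all the edges outside $A$. Its packings are the packings of $\cS$ contained in $A$, and similarly for fractional packings.

Let $\beta\ge1$. We say that $\cS$ is \emph{$\beta$-critical} if $\nu^*(\cS)>\beta\,\nu(\cS)$, while $\nu^*(\cS')\le\beta\,\nu(\cS')$ for every proper minor $\cS'$ of $\cS$. Every system with $\nu^*>\beta\nu$ has a $\beta$-critical minor.

\begin{lemma}\label{lem:crit}
Let $\cS$ be a $\beta$-critical system with $L$ leaves, and let $x$ be any maximum fractional packing of $\cS$. Then
\begin{enumerate}[(i)]
\item $x(c)>0$ for every edge $c$;
\item $x(N[c])>\beta$ for every edge $c$;
\item every contact has at least two ends, and all its ends are leaves;
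\item $\nu^*(\cS)\le L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu(\cS)$ and $\nu^*=\nu^*(\cS)$.

(i) If $x(c)=0$, then contracting $c$ preserves $\nu^*$ and does not increase $\nu$. This contradicts criticality.

(ii) The edge $c$ can be added to any packing of $\cS[T\setminus N[c]]$. Hence
\[
\nu^*-x(N[c])\le \nu^*(\cS[T\setminus N[c]])\le\beta(\nu-1)<\nu^*-\beta .
\]

(iii) Deleting a contact with at most one edge changes neither $\nu$ nor $\nu^*$. So every contact has at least two edges, and hence at least two ends.

Suppose that an end $c$ of a contact $P$ is not a leaf. Let $A$ and $B$ be the edge sets of the two components of $T-c$, named so that $P\setminus\{c\}\subseteq B$. Both are nonempty. Since contacts are connected,
\begin{equation}\label{eq:sep}
\text{a contact meeting both $A$ and $B\cup\{c\}$ contains $c$ and is not $P$.}
\end{equation}

Let $\cS'$ be obtained by removing $c$ from $P$. Then $\beta\,\nu(\cS')\ge\nu^*(\cS')\ge\nu^*>\beta\nu$, so $\cS'$ has a packing $I$ with $|I|\ge\nu+1$. Since $I$ is not a packing of $\cS$, it contains $c$. Set $I_A=I\cap A$ and $I_B=I\cap B$. These are packings of $\cS$, and $|I_A|+|I_B|\ge\nu$. A contact as in~\eqref{eq:sep} is also a contact of $\cS'$, so $c$ is its only edge in $I$. Thus
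\begin{equation}\label{eq:avoid}
\text{a contact meeting both $A$ and $B\cup\{c\}$ is disjoint from $I_A\cup I_B$.}
\end{equation}

We use~\eqref{eq:avoid} twice. First, the union of $I_B$ with any packing of $\cS[A]$ is a packing of $\cS$. So $\nu(\cS[A])\le\nu-|I_B|\le|I_A|$. Second, the union of $I_A$ with any packing of $\cS[B\cup\{c\}]$ is a packing of $\cS$. So $\nu(\cS[B\cup\{c\}])\le\nu-|I_A|$. Both systems are proper minors of $\cS$, and therefore
\[
\nu^*\le\nu^*(\cS[A])+\nu^*(\cS[B\cup\{c\}])\le\beta|I_A|+\beta(\nu-|I_A|)=\beta\nu,
\]
a contradiction.

(iv) By (ii), every edge lies in a contact, so the constraints $x(c)\le1$ are redundant. By linear programming duality there are weights $z(P)\ge0$ on the contacts, with sum $\nu^*$, such that $\sum_{P\ni c}z(P)\ge1$ for every edge $c$. By (i) and complementary slackness, equality holds for every $c$. By (iii), each contact $P$ contains exactly $d(P)\ge 2$ leaves. Summing the equalities over all leaves, we obtain
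\[
L=\sum_P d(P)\,z(P)\ge2\nu^*.\qedhere
\]
\end{proof}

We now return to curves. The \emph{nesting tree} $T$ of a touching family $\cF$ has as vertices the bounded sides of the curves, together with the whole plane as a root. Each curve $c$ is viewed as the edge that joins its bounded side to the smallest vertex strictly containing that side. Deleting a curve from $\cF$ contracts the corresponding edge.

The unbounded side of $c$ corresponds to the component of $T-c$ containing the root, and the bounded side to the other component. The next two facts follow directly from the definition.
\begin{enumerate}[(F1)]
\item A curve in a component of $T-c$ lies in the closure of the corresponding side of $c$.
\item If a component of $T-a$ and a component of $T-b$ have no common vertex, then the corresponding sides of $a$ and $b$ are disjoint.
\end{enumerate}
By (F1), if $c$ lies between $a$ and $b$ in $T$, then $a\cap b\subseteq c$. So the curves through a point $p$ form a subtree of $T$. By (F2), the number of ends of this subtree is at most the order of $p$.

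A system is \emph{planar} if its tree is the nesting tree of a touching family, and its contacts can be assigned distinct points so that each contact's point lies on all of its curves. Minors of planar systems are planar. Given $\cF$ and $X$, take as contacts the finitely many subtrees formed by the curves through a point of $X$. This gives a planar system with $\nu=\nu_X(\cF)$ and $\nu^*=\nu^*_X(\cF)$.

Consider now a $\beta$-critical planar system. It has at least two edges, so each leaf $r$ has a unique endpoint of degree one. We call the corresponding side of $r$ its \emph{empty side}. By (F1) and (F2), the empty sides meet no curve and are pairwise disjoint. Place a vertex in each empty side and a vertex at the point of each contact. Join each leaf to the contacts containing it, by arcs drawn in its empty side. The result is a simple bipartite plane graph $H$, the \emph{incidence graph} of the system. By Lemma~\ref{lem:crit}(iii), a contact $P$ has degree $d(P)$ in $H$.

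We say that a contact is \emph{big} if its order is at least $4$.

\begin{lemma}\label{lem:4ct}
If $\cS$ is a $\beta$-critical planar system with $L$ leaves, then
\[
L\le4\,\nu(\cS)+\sum_{P\text{ big}}(d(P)-3).
\]
\end{lemma}

\begin{proof}
Choose $d(P)-3$ leaves in each big contact $P$, and delete all the chosen leaves from $H$. Every contact now has degree at most $3$. Replacing each contact by a clique on its neighbors therefore gives a planar graph on the remaining leaves. Its independent sets are packings, and by the Four Color Theorem one of them contains at least a quarter of the remaining leaves.
\end{proof}

\begin{lemma}\label{lem:two}
Every planar system without big contacts satisfies $\nu^*\le2\nu$.
\end{lemma}

\begin{proof}
A counterexample has a $2$-critical minor $\cS$, which is planar and has no big contacts. If $\cS$ has $L$ leaves, then Lemmas~\ref{lem:crit}(iv) and~\ref{lem:4ct} give $\nu^*(\cS)\le L/2\le2\,\nu(\cS)$, a contradiction.
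\end{proof}

If all the points of $X$ have order at most $3$, then the system defined by $\cF$ and $X$ has no big contacts. So Theorem~\ref{th:two} follows from Lemma~\ref{lem:two}.\hfill$\Box$

\section{Proof of Theorem~\ref{th:gen}}\label{sec:gen}

Set $\beta=2.94$. If the theorem fails, then there is a $\beta$-critical planar system $\cS$. Let $T$ be its tree, $L$ its number of leaves, $H$ its incidence graph, and $x$ a maximum fractional packing. Write $\nu=\nu(\cS)$ and $\nu^*=\nu^*(\cS)$.

We first use Lemma~\ref{lem:two} to show that there are many big contacts. We then use Euler's formula to show that there are few.

\begin{claim}\label{cl:thin}
$\displaystyle\nu^*\le2\nu+\sum_{P\text{ big}}\Bigl(1-\frac3{d(P)}\Bigr)$.
\end{claim}

\begin{proof}
Let $P$ be a contact of order $d\ge4$. Choose three of its $d$ vertices of degree one uniformly at random, and let $P'$ be the smallest subtree containing them. An edge of $P$ splits the $d$ vertices into parts of sizes $j$ and $d-j$, with $1\le j\le d-1$. It lies outside $P'$ with probability
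\[
\frac{\binom j3+\binom{d-j}3}{\binom d3}\le\frac{\binom{d-1}3}{\binom d3}=1-\frac3d .
\]
Since $x(P)\le1$, we can fix $P'$ so that $x(P\setminus P')\le1-3/d$.

Let $Z$ be the union of the sets $P\setminus P'$ over all big contacts. The system $\cS[T\setminus Z]$ has no big contacts, so $\nu^*-x(Z)\le2\nu$ by Lemma~\ref{lem:two}.
\end{proof}

Give each edge $c$ of $T$ the length $x(c)$, and let $\dist$ be the resulting metric on the vertices of $T$. When we speak of distances, paths or separation, a leaf stands for its endpoint of degree one. Two leaves in a common contact are at distance at most $1$.

\begin{claim}\label{cl:contact}
Let $r_1,\ldots,r_d$ be the leaves of a contact $P$, in their cyclic order around $P$ in $H$. Then $\sum_{i=1}^d\dist(r_i,r_{i+1})\le2$, with indices modulo $d$.
\end{claim}

\begin{proof}
Only edges of $P$ contribute to the sum, so it suffices to show that each $c\in P$ separates at most two pairs $r_i,r_{i+1}$. If not, then four of the leaves, in cyclic order, lie alternately in the two components of $T-c$. Their empty sides then lie alternately in the two sides of $c$.

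Let $p$ be the point of $P$. Each side of $c$ is connected, so it contains a simple closed curve (apart from the point $p$) that enters and leaves $p$ along the two corresponding edges of $H$. The two closed curves obtained in this way meet only at $p$ and cross there, which is impossible.
\end{proof}

From now on we regard each component of $H$ as a plane graph on its own, and a \emph{face} means a face of a component. By Lemma~\ref{lem:crit}(ii) and (iii), each component has at least two edges. So the boundary walk of a face $f$ has length $2\ell(f)$ for some integer $\ell(f)\ge2$.

Consider a component with $L'$ leaves and $e$ edges. Within it, $\sum_Pd(P)=\sum_f\ell(f)=e$, so Euler's formula reads $\sum_P(d(P)-2)+\sum_f(\ell(f)-2)=2L'-4$. Summing over the components, we obtain
\begin{equation}\label{eq:euler}
\sum_P(d(P)-2)+\sum_f(\ell(f)-2)\le2L .
\end{equation}

\begin{claim}\label{cl:face}
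Let $r_1,\ldots,r_\ell$ be the leaves along the boundary walk of a face, with repetitions. Then $\sum_{i=1}^\ell\dist(r_{i-1},r_{i+1})\le3(\ell-2)$, with indices modulo $\ell$.
\end{claim}

\begin{proof}
Consecutive leaves share a contact, so they are at distance at most $1$, and each term of the sum is at most $2$. If $\ell=2$, both terms are $0$. If $\ell=3$, each term is at most $1$.

Assume that $\ell\ge4$. Fix a vertex $o$ of $T$, and choose $i$ so that $\dist(o,r_i)$ is maximum. By the four-point condition for tree metrics, $\dist(r_{i-1},r_{i+1})+\dist(o,r_i)$ is at most
\[
\max\{\dist(r_{i-1},r_i)+\dist(o,r_{i+1}),\ \dist(r_i,r_{i+1})+\dist(o,r_{i-1})\}\le1+\dist(o,r_i).
\]
Hence $\dist(r_{i-1},r_{i+1})\le1$. If $\ell=4$, this term occurs twice and the sum is at most $6$. If $\ell\ge5$, the sum is at most $2\ell-1\le3(\ell-2)$.
\end{proof}

The next claim sharpens, for critical systems, an inequality of Schlomberg~\cite{Sch24}, which does not have the negative term.

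\begin{claim}\label{cl:avg}
$\displaystyle\sum_{r\text{ leaf}}x(N[r])\le\nu^*+3L-\frac12\sum_P(d(P)-2)$.
\end{claim}

\begin{proof}
Let $r$ be a leaf. Go through the contacts containing $r$ in counterclockwise order around $r$. For each of them, list its other leaves in counterclockwise order around the contact, starting just after $r$. This gives a cyclic sequence of leaves, possibly with repetitions. Let $t(r)$ be the sum of the distances between consecutive terms. We show that
\begin{equation}\label{eq:tour}
x(N[r])\le x(r)+\tfrac12\,t(r).
\end{equation}

Let $c\in N[r]\setminus\{r\}$. By Lemma~\ref{lem:crit}(iii), $c$ lies on the path from $r$ to some listed leaf. Suppose that $c$ separates $r$ from all the listed leaves. Then every contact containing $r$ contains $c$. Moving all the weight of $c$ to $r$ gives a maximum fractional packing that vanishes on $c$, contrary to Lemma~\ref{lem:crit}(i). So $c$ separates two listed leaves, and it contributes at least $2x(c)$ to $t(r)$. This proves~\eqref{eq:tour}.

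The steps counted in $\sum_rt(r)$ are of two kinds. A step of the first kind joins two leaves that are consecutive around a contact $P$, and it occurs once for each of the $d(P)-2$ other leaves of $P$. By Claim~\ref{cl:contact}, these steps have total length at most $2\sum_P(d(P)-2)$.

A step of the second kind goes from the last leaf listed for one contact at $r$ to the first leaf listed for the next contact. It joins the leaves that precede and follow one occurrence of $r$ on a boundary walk, and each occurrence gives one such step. By Claim~\ref{cl:face}, these steps have total length at most $3\sum_f(\ell(f)-2)$.

Summing~\eqref{eq:tour} over all leaves, we obtain
\[
\sum_{r\text{ leaf}}x(N[r])\le\nu^*+\sum_P(d(P)-2)+\frac32\sum_f(\ell(f)-2),
\]
and the claim follows from~\eqref{eq:euler}.
\end{proof}

By Lemma~\ref{lem:crit}(ii), the left-hand side in Claim~\ref{cl:avg} is at least $2.94L$. Since every contact has order at least $2$, Claim~\ref{cl:avg} and Lemma~\ref{lem:4ct} give
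\[
\frac12\sum_{P\text{ big}}(d(P)-2)\le\nu^*+0.06L\le\nu^*+0.24\,\nu+0.06\sum_{P\text{ big}}(d(P)-3).
\]
For every integer $d\ge4$,
\[
\frac{d-2}2-0.06(d-3)-3.45\Bigl(1-\frac3d\Bigr)=\frac{(d-5)(0.44d-2.07)}d\ge0 .
\]
Combining these two inequalities with Claim~\ref{cl:thin}, we obtain
\[
3.45(\nu^*-2\nu)\le3.45\sum_{P\text{ big}}\Bigl(1-\frac3{d(P)}\Bigr)\le\nu^*+0.24\,\nu .
\]
Thus $2.45\,\nu^*\le7.14\,\nu$, and so $\nu^*\le2.92\,\nu$. This contradicts $\nu^*>2.94\,\nu$ and proves Theorem~\ref{th:gen}.\hfill$\Box$

\section{Remarks and open questions}\label{sec:ccl}

The dual form of Corollary~\ref{cor:edge} is about cuts, and its proof extends beyond planar graphs. A \emph{bond} of a connected graph is a cut whose two shores induce connected subgraphs. A family of bonds is \emph{cross-free} if any two of them have a pair of disjoint shores.

\begin{theorem}\label{th:minor}
Let $t\ge2$, and let $G$ be a connected graph such that every simple minor $M$ of $G$ has an independent set of size at least $|V(M)|/t$. If a cross-free family of bonds of $G$ has a fractional edge packing of weight $w$, then it contains at least $2w/t$ edge-disjoint bonds.
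\end{theorem}

\begin{proof}
The shores avoiding a fixed vertex are pairwise disjoint or nested, so they define a nesting tree. The bonds containing a given edge of $G$ form a path in this tree, and we take these paths as contacts. Suppose that this system has a $\tfrac t2$-critical minor $\cS$, with $L$ leaves. The leaves have pairwise disjoint connected shores. If two leaves share a contact, then the corresponding edge of $G$ joins their shores. So the graph on the leaves in which adjacency means sharing a contact is a minor of $G$. Hence $\nu(\cS)\ge L/t\ge2\nu^*(\cS)/t$ by Lemma~\ref{lem:crit}(iv), a contradiction.
\end{proof}

For every integer $t\ge 3$, the $t$ stars of $K_t$ with weight $\tfrac12$ show that this is best possible.

\medskip

Our proofs argue by minimal counterexample, but the bounds can be approached efficiently. Suppose that a minimum-weight cycle of $\cC$ can be found in polynomial time, for any nonnegative edge weights. Then the fractional packing $x$ of Lemma~\ref{lem:uncross} can be computed in polynomial time~\cite{STV23}. Let $\cS$ be the system defined by its support, and let $\beta$ be $2$ for edge packings and $2.94$ for vertex packings.

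Add a curve of weight $0$ that surrounds all the others and lies in no contact. Let $A_c$ be the set of curves nested inside a curve $c$, not including $c$. Call $c$ \emph{good} if $A_c\neq\emptyset$ and $\cS[A_c]$ has a maximum packing $J$ such that $J\cup\{c\}$ is a packing. The added curve is good, so we can take an innermost good curve $c$, with such a packing $J$.

If $c'\in J$ and $A_{c'}\ne\emptyset$, then $c'$ is not good, so $J\cap A_{c'}$ is not maximum in $\cS[A_{c'}]$. Replace $(J\cap A_{c'})\cup\{c'\}$ by a maximum packing of $\cS[A_{c'}]$. This does not decrease $|J|$. Moreover $J\cup\{c\}$ remains a packing, because every contact meeting both $A_{c'}$ and its complement contains $c'$. Working inwards, we may thus assume that $J$ consists of innermost curves of the support. By our theorems, $x(A_c)\le\beta|J|$.

Now fix $\eps>0$. For each $c$ with $A_c\neq\emptyset$, consider the innermost curves in $A_c$ that share no contact with $c$. Baker's technique~\cite{Bak94} finds a packing $J_c$ of these curves within a factor $1-\eps$ of the maximum (see~\cite{STV23} for the vertex-disjoint case). By the above, some $c$ satisfies $|J_c|\ge(1-\eps)x(A_c)/\beta$. No curve of $J_c$ shares a contact with a curve outside $A_c$, so we can keep $J_c$, delete $A_c$, and repeat. In polynomial time, this gives a packing of size at least $(1-\eps)\nu^*/\beta$. It improves on the $(3+\eps)$-approximation algorithms of~\cite{STV23} for such families.

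\medskip

The \emph{distance} between two intersecting curves was defined in~\cite{CEM17} as the number of other curves that enclose exactly one of them. It was conjectured there that in a $k$-touching family, the average distance over all intersecting pairs is at most $k/2$. This would have given the constant $10.22$ in Problem~\ref{prob:1}. The conjecture is false.

To see this, take a plane triangulation with $n$ vertices and $m=3n-6$ edges. Replace each vertex $v$ by $k-1$ nested curves $v_1,\ldots,v_{k-1}$, numbered from the outside. For each edge $uv$ and each $1\le i\le k-1$, create a touching point that lies exactly on $u_1,\ldots,u_i$ and $v_1,\ldots,v_{k-i}$. The family is $k$-touching. For $i<j$, the curves $v_i$ and $v_j$ intersect and are at distance $j-i-1$. For an edge $uv$, the curves $u_i$ and $v_j$ intersect exactly when $i+j\le k$, and are then at distance $i+j-2$.

As $k\to\infty$, each vertex and each edge gives $(1+o(1))k^2/2$ intersecting pairs. Their average distance is $(\tfrac13+o(1))k$ for a vertex and $(\tfrac23+o(1))k$ for an edge. The overall average is therefore
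\[
\Bigl(\frac{n+2m}{3(n+m)}+o(1)\Bigr)k .
\]
The fraction equals $\tfrac8{15}$ for $K_4$, and tends to $\tfrac7{12}$ as $n\to\infty$.

\medskip

It remains to close the gap between $2$ and $2.94$ when points of large order are allowed.

\begin{conjecture}\label{conj:two}
Every touching family $\cF$ of Jordan curves satisfies $\nu^*(\cF)\le2\,\nu(\cF)$.
\end{conjecture}

This would be optimal already for planar digraphs. Take a directed cycle $a_1b_1\cdots a_sb_s$, and add a vertex $v$ with arcs $va_i$ and $b_iv$ for all $i$. Any two directed cycles intersect. Giving weight $1/s$ to each triangle $va_ib_i$ and weight $1-1/s$ to the long cycle yields a fractional packing of weight $2-1/s$.

\end{document}
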